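\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tate}[1]{\langle #1\rangle}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\Bij}{Bij}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ch}{ch}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Monotonicity of Kazhdan-Lusztig polynomials\\ on conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove Haiman's conjecture on monomial characters of symmetric groups, at $q=1$, for every partition with two parts.
Equivalently, the average of $P_{u,w}(1)$ over a conjugacy class of permutations $u$ can only decrease when two cycles are merged.
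The proof combines injective morphisms in the mixed perverse Hecke category with an unfolding of permutations.
The same method shows that the conjecture at $q=1$ is stable under dilation of partitions.
\end{abstract}

\section{Introduction}

The Kazhdan-Lusztig polynomials $P_{u,w}$ of the symmetric group $S_n$ define a basis $c_w=\sum_u P_{u,w}(1)\,u$ of its group ring.
Class functions take remarkably positive values on this basis.
For a partition $\lambda$ of $n$, let $\chi^\lambda$ and $\phi^\lambda$ be the class functions whose Frobenius characteristics are the Schur function $s_\lambda$ and the monomial symmetric function $m_\lambda$.
In \cite{Hai93} Haiman proved the first of the following inequalities and conjectured the second:
\[
\begin{array}{lc}
\text{irreducible characters:} & \chi^\lambda(c_w)\geq 0,\\[2pt]
\text{monomial characters:} & \phi^\lambda(c_w)\geq 0 .
\end{array}
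\]
The second is the case $q=1$ of \cite[Conjecture 2.1]{Hai93}.
It implies Stembridge's conjectures on monomial immanants \cite{Ste92,RS06}, and with them the Stanley-Stembridge conjecture proved by Hikita \cite{Hik24}.
For arbitrary $w$, the strongest results so far are due to McNulty, who proved the conjecture for hooks \cite{McNa,McNc} and verified it by computer for $n\leq 10$ \cite{McNb}.

\medskip
Our main result settles the inequality for all two-row shapes.
Write $C_\rho\subset S_n$ for the conjugacy class of cycle type $\rho$, and $k\lambda$ for the partition $(k\lambda_1,k\lambda_2,\dots)$.

\begin{thm}\label{Thm: main}
Let $w\in S_n$. If $\lambda$ is a partition of $n$ with at most two parts, then
\[
\phi^\lambda(c_w)\geq 0 .
\]
If the partition $\rho'$ is obtained from $\rho$ by adding together some of its parts, then
\[
\frac{1}{|C_{\rho'}|}\sum_{u\in C_{\rho'}}P_{u,w}(1)\ \leq\ \frac{1}{|C_{\rho}|}\sum_{u\in C_{\rho}}P_{u,w}(1).
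\]
Finally, if $\lambda$ is any partition for which $\phi^\lambda$ is non-negative on the Kazhdan-Lusztig basis, then the same holds for $k\lambda$ for every $k\geq 1$.
\end{thm}

Thus the two-row case of the conjecture is a monotonicity property.
It cannot be obtained term by term from the classical monotonicity in the Bruhat order \cite{Irv88,BM01}: already in $S_3$, the transposition $(1\,3)$ lies below no $3$-cycle.

\medskip
Baine \cite{Bai24} proved monotonicity of inverse Kazhdan-Lusztig polynomials by using the one-sided $t$-exactness of Rouquier complexes to produce injective morphisms between perverse objects.
We use such morphisms to compare a long cycle with the product of a shorter cycle and a fixed point.
The new step is an \emph{unfolding}.
We distribute the letters $1,\dots,n$ among $b$ sets which are visited in turn, and replace a permutation by its first return map to one of these sets.
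This turns a $b$-cycle into a fixed point, and one-sided $t$-exactness shows that it preserves positivity.

\medskip
Several ingredients are known, and are reproved here in the form we need.
Corollary \ref{Cor: gluing} is due to Billey and Braden \cite{BB03} and to Grojnowski and Haiman \cite{GH07}; arguments of the kind we use for it appear in \cite{Gob17,GXZ26}.
Corollary \ref{Cor: fixed point} is a case of McNulty's theorem \cite{McNa}, and our induction has the same shape as his, with an injective morphism replacing a cancellation of Temperley-Lieb immanants.
Singling out the cycle through the letter $1$ corresponds to the decomposition of Abreu and Nigro \cite{AN23}.

\medskip
A weaker conjecture of Stembridge \cite[Conjecture 5.2]{Ste92} asks for non-negativity of $\phi^\lambda$ only on products of the elements $c_{w}$ with $w$ the reversal of an interval.
Its two-row case is the subject of recent work of Ganesh and Nguyen \cite{GN26}, and follows from Theorem \ref{Thm: main}.
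Dilation of partitions is studied in that setting by Pylyavskyy \cite{Pyl26}, and rectangles were treated in \cite{Ste92}.
We do not prove Haiman's conjecture in full.
General partitions with three or more parts remain open, as do coefficient-wise positivity and unimodality in $q$ for two-row shapes.

\medskip
This note is organised as follows.
Section 2 sets up Hecke algebras and positive functions.
Section 3 expresses positivity in terms of the mixed perverse Hecke category.
Section 4 contains the two statements about Rouquier complexes that we need.
In section 5 we unfold permutations and prove the first two claims of Theorem \ref{Thm: main}.
Section 6 treats dilations.

\section{Hecke algebras}

Let $W=S_n$, with multiplication given by composition of maps.
Denote by $S$ its set of simple transpositions, by $\ell$ the length function, by $\leq$ the Bruhat order, and by $w_0$ the longest element.
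For $J\subseteq S$, let $W_J$ be the parabolic subgroup and $w_J$ its longest element.

\medskip
The \emph{Hecke algebra} $H$ over $\Z[v,v^{-1}]$ has a standard basis $\{\delta_x\}$, with $(\delta_s+v)(\delta_s-v^{-1})=0$ for $s\in S$, and a Kazhdan-Lusztig basis $\{b_x\}$, with $b_s=\delta_s+v$.
We write
\[
b_x=\sum_y h_{y,x}\,\delta_y,\qquad\qquad \delta_x=\sum_y(-1)^{\ell(x)-\ell(y)}h^{y,x}\,b_y .
\]
Then $h_{y,x}(1)=P_{y,x}(1)$, and the inversion formula \cite[Theorem 3.1]{KL79} reads
\begin{equation}\label{Eq: inversion}
h^{y,x}=h_{xw_0,\,yw_0}.
\end{equation}
The element $c_w\in\Z W$ is the image of $b_w$ under $v\mapsto 1$, $\delta_x\mapsto x$.
We use the following standard facts \cite{KL79,EW14}.
\begin{itemize}
\item[(H1)] The $h_{y,x}$ have non-negative coefficients, and each $c_xc_y$ is a non-negative combination of the $c_z$.
\item[(H2)] If $s\in S$ and $sw<w$, then $sc_w=c_w$. In particular $\sgn(c_w)=0$ for $w\neq\id$.
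\item[(H3)] For $y\in W_J$, the element $b_y$ is the same whether computed in $W_J$ or in $W$. The Kazhdan-Lusztig basis of a product of groups is the tensor product of their bases.
\end{itemize}

Let $G$ be a product of symmetric groups.
We extend functions $f:G\to\mathbb{Q}$ linearly to the group ring, and call $f$ \emph{positive} if $f(c_w)\geq 0$ for all $w\in G$.
If $R$ and $C$ are totally ordered sets with $k$ elements, we identify the set $\Bij(R,C)$ of bijections $R\to C$ with $S_k$, using the increasing enumerations of $R$ and $C$.
These identifications respect composition.
It therefore makes sense to speak of $\sgn$ and of positive functions on $\Bij(R,C)$, and on products of such sets.

\medskip
Let $\ch$ be the Frobenius characteristic, and let $z_\rho=n!/|C_\rho|$.
The class function $\psi^\rho$ which equals $z_\rho$ on $C_\rho$ and vanishes elsewhere has characteristic the power sum $p_\rho$.
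It is positive by (H1).
If $f$ and $g$ are class functions on $S_k$ and $S_{n-k}$, then $\ch(f)\ch(g)$ is the characteristic of
\begin{equation}\label{Eq: induction}
u\longmapsto\sum_{|I|=k,\ u(I)=I} f(u|_I)\,g(u|_{I^c}).
\end{equation}

The last item of this section records that positivity survives composition.
Let $\iota:S_m\to S_{m+1}$ be the increasing identification of $S_m$ with the stabiliser of the letter $1$.

\begin{lem}\label{Lem: composition}
Let $m\geq 0$ and $1\leq r\leq b$. If $f$ is a positive function on $S_{m+1}$, then
\[
(u_0,\dots,u_{b-1})\longmapsto f\bigl(\iota(u_{b-1}\cdots u_r)\,u_{r-1}\cdots u_0\bigr)
\]
is a positive function on $(S_{m+1})^{r}\times(S_m)^{b-r}$.
\end{lem}

\begin{proof}
Its value on a Kazhdan-Lusztig basis element is
$f\bigl(\iota(c_{x_{b-1}}\cdots c_{x_r})\,c_{x_{r-1}}\cdots c_{x_0}\bigr)$ for some $x_0,\dots,x_{b-1}$.
The image of $\iota$ is a parabolic subgroup, so $\iota(c_x)=c_{\iota(x)}$ by (H3).
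By (H1), the argument of $f$ is a non-negative combination of the $c_z$.
\end{proof}

\section{Hecke categories}

We now recall the categorical setting, following \cite[\S6]{EW14} and \cite{Bai24}.

\subsection{Mixed categories}

Let $D$ be the bounded homotopy category of Soergel bimodules for $W$ over $\mathbb{R}$.
It is triangulated and monoidal, with grading shift $(1)$ and cohomological shift $[1]$.
Write $B_y$ for the indecomposable bimodule indexed by $y\in W$.
By Soergel's conjecture \cite{EW14}, the Grothendieck ring of $D$ is $H$, with $[B_y]=b_y$ and $[C(1)]=v[C]$.

\medskip
The category $D$ carries the \emph{perverse $t$-structure} $(\cT^{\leq0},\cT^{\geq0})$.
Its heart $\Perv$ is the \emph{mixed perverse Hecke category}.
It consists of the objects whose minimal complex has, in each cohomological degree $i$, only summands of the form $B_y(i)$.
The functor $\tate{1}=[1](-1)$ is $t$-exact, and the simple objects of $\Perv$ are the $B_y\tate{k}$.
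For $C\in\Perv$, let $[C:B_y]$ be the total number of composition factors of $C$ of the form $B_y\tate{k}$, for $k\in\Z$.

\medskip
The \emph{Rouquier complexes} $\Delta_x$ and $\nabla_x$ have classes $\delta_x$ and $\delta_{x^{-1}}^{-1}$.
They have the following properties; see \cite[\S6.5]{EW14} and \cite[Lemma 7, Propositions 8 and 11]{Bai24}.
\begin{itemize}
\item[(R1)] Both $\Delta_x$ and $\nabla_x$ are perverse, and $\Delta_x$ is inverse to $\nabla_{x^{-1}}$. If $\ell(xy)=\ell(x)+\ell(y)$, then $\Delta_x\otimes\Delta_y\cong\Delta_{xy}$ and $\nabla_x\otimes\nabla_y\cong\nabla_{xy}$.
\item[(R2)] We have $[\Delta_x:B_y]=h^{y,x}(1)$. There are a surjection $\Delta_x\to B_x$ and, dually, an injection $B_x\to\nabla_x$. The kernel of the first and the cokernel of the second only have composition factors $B_z\tate{k}$ with $z<x$. For $s\in S$, the kernel of $\Delta_s\to B_s$ is $B_{\id}\tate{-1}$.
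\item[(R3)] Tensoring on either side with $\Delta_x$ preserves $\cT^{\geq0}$.
\end{itemize}
An equivalence which preserves $\cT^{\geq0}$ has an inverse which preserves $\cT^{\leq0}$.
So (R1) and (R3) imply that tensoring on either side with $\nabla_x$ preserves $\cT^{\leq0}$.

\subsection{Positive functions}

For $C\in D$, let $\{C\}\in\Z W$ be the image of $[C]$ under the ring homomorphism $v\mapsto-1$, $\delta_x\mapsto x$.
Then $\{\Delta_x\}=\{\nabla_x\}=x$, and the $\{B_y\}$ form a basis of $\Z W$.
Since $[C\tate{1}]=-v^{-1}[C]$, every perverse object $C$ satisfies
\begin{equation}\label{Eq: class}
\{C\}=\sum_y[C:B_y]\,\{B_y\}.
\end{equation}
To a function $f$ on $W$ we attach the element $\widehat f=\sum_uf(u)\,uw_0$ of $\mathbb{Q}W$.

\begin{lem}\label{Lem: dictionary}
We have $\widehat f=\sum_wf(c_w)\,\{B_{ww_0}\}$.
Consequently $f$ is positive if and only if $\widehat f$ is a non-negative combination of classes of perverse objects.
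\end{lem}

\begin{proof}
By (R2), \eqref{Eq: class} and \eqref{Eq: inversion},
\[
uw_0=\{\Delta_{uw_0}\}=\sum_wh^{ww_0,\,uw_0}(1)\,\{B_{ww_0}\}=\sum_wh_{u,w}(1)\,\{B_{ww_0}\}.
\]
Multiplying by $f(u)$ and summing over $u$ gives the formula.
The second claim follows from \eqref{Eq: class}.
\end{proof}

By (H3), the same formula holds for functions on $W_J$, with $w_J$ in place of $w_0$.

\section{Rouquier complexes and injective morphisms}

This section supplies two ways of making new positive functions from old ones.
The first comes from an injective morphism.

\begin{prop}\label{Prop: injection}
Let $s\in S$, and let $C\in\Perv$ be such that $sy>y$ whenever $[C:B_y]\neq0$.
Then $\Delta_s\otimes C$ is perverse, and there is an injective morphism $C\tate{-1}\hookrightarrow\Delta_s\otimes C$ in $\Perv$.
\end{prop}

\begin{proof}
If $sy>y$, then $b_sb_y$ is a combination of the $b_z$ with constant coefficients.
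Hence $B_s\otimes B_y$ is a direct sum of unshifted $B_z$, and is perverse.
As $\Perv$ is closed under extensions, $B_s\otimes C$ is perverse.
By (R2) there is a distinguished triangle
\[
C\tate{-1}\longrightarrow\Delta_s\otimes C\longrightarrow B_s\otimes C\longrightarrow .
\]
Its outer terms are perverse, so it is a short exact sequence in $\Perv$.
\end{proof}

For a function $f$ on $W$ and $s\in S$, define $f^s(u)=f(su)$.

\begin{cor}\label{Cor: monotone}
Let $f$ be a positive, integer-valued function with $f(c_w)=0$ whenever $sw>w$.
Then $f^s-f$ is positive.
\end{cor}

\begin{proof}
Put $C=\bigoplus_wB_{ww_0}^{\oplus f(c_w)}$, so that $\{C\}=\widehat f$ by Lemma \ref{Lem: dictionary}.
If $sw<w$ then $sww_0>ww_0$, so Proposition \ref{Prop: injection} applies to $C$.
The cokernel of the injection has class $s\widehat f-\widehat f$, which is the element attached to $f^s-f$.
\end{proof}

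The second construction plays the two halves of $t$-exactness against each other.

\begin{prop}\label{Prop: perverse}
Let $J\subseteq S$ and $y\in W_J$.
Let $d$ have minimal length in $dW_J$, and let $d'$ have minimal length in $W_Jd'$.
Then $\Delta_d\otimes B_y\otimes\nabla_{d'}$ is perverse.
\end{prop}

\begin{proof}
We first show that $\Delta_d\otimes B_y$ is perverse, by induction on $\ell(y)$.
It lies in $\cT^{\geq0}$ by (R3).
Let $K$ be the kernel of $\Delta_y\to B_y$.
Its composition factors are indexed by elements $z<y$, which lie in $W_J$, so $\Delta_d\otimes K$ is perverse by induction.
By (R1) we have a distinguished triangle
\[
\Delta_{dy}\longrightarrow\Delta_d\otimes B_y\longrightarrow(\Delta_d\otimes K)[1]\longrightarrow ,
\]
which shows that $\Delta_d\otimes B_y$ lies in $\cT^{\leq0}$.

Similarly, $B_y\otimes\nabla_{d'}$ lies in $\cT^{\leq0}$.
If $K'$ is the cokernel of $B_y\to\nabla_y$, then induction and the triangle
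\[
(K'\otimes\nabla_{d'})[-1]\longrightarrow B_y\otimes\nabla_{d'}\longrightarrow\nabla_{yd'}\longrightarrow
\]
show that it also lies in $\cT^{\geq0}$.

Therefore $\Delta_d\otimes(B_y\otimes\nabla_{d'})$ lies in $\cT^{\geq0}$, while $(\Delta_d\otimes B_y)\otimes\nabla_{d'}$ lies in $\cT^{\leq0}$.
\end{proof}

\begin{cor}\label{Cor: gluing}
Let $(R_t)_t$ and $(C_t)_t$ be ordered set partitions of $\{1,\dots,n\}$ with $|R_t|=|C_t|$ for all $t$.
Let $g$ be a positive function on $\prod_t\Bij(R_t,C_t)$.
Then the function
\[
f(u)=\begin{cases}g\bigl((u|_{R_t})_t\bigr)&\text{if $u(R_t)=C_t$ for all $t$,}\\ 0&\text{otherwise}\end{cases}
\]
is positive on $S_n$.
\end{cor}

\begin{proof}
Cut $\{1,\dots,n\}$ into consecutive intervals of sizes $|R_t|$, and let $W_J$ be the subgroup preserving each interval.
Regard $g$ as a function on $W_J$.
Let $d_R$ and $d_C$ be the permutations which map the $t$-th interval increasingly onto $R_t$ and $C_t$ respectively.
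They have minimal length in $d_RW_J$ and $d_CW_J$.
The function $f$ is supported on $d_CW_Jd_R^{-1}$, where $f(d_Cyd_R^{-1})=g(y)$.

The element $d_R^{-1}w_0$ has maximal length in $W_Jd_R^{-1}w_0$, so $d'=w_Jd_R^{-1}w_0$ has minimal length in this coset.
Lemma \ref{Lem: dictionary} for $W_J$ gives
\[
\widehat f=d_C\Bigl(\sum_{y\in W_J}g(y)\,yw_J\Bigr)d'
=\sum_{w\in W_J}g(c_w)\,\{\Delta_{d_C}\otimes B_{ww_J}\otimes\nabla_{d'}\}.
\]
The objects on the right are perverse by Proposition \ref{Prop: perverse}, so $f$ is positive by Lemma \ref{Lem: dictionary}.
\end{proof}

\section{Cycles and monotonicity}

For $a,b\geq1$ and $n=a+b$, define a function on $S_n$ by
\[
\gamma_{a,b}(u)=\begin{cases}
b&\text{if $u$ has exactly two cycles, and the one containing $1$ has length $a$,}\\
-1&\text{if $u$ is an $n$-cycle,}\\
0&\text{otherwise.}
\end{cases}
\]
We show that $\gamma_{a,b}$ is positive, first for $b=1$ and then in general.

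\subsection{A cycle and a fixed point}

To run an induction we cut the cycle through $1$ open, and allow its starting point to be anywhere.
Let $V$ be a non-empty, finite, totally ordered set.
Let $C=\{0\}\sqcup V$, with $0$ as least element.
Let $R=V\sqcup\{x\}$, with any total order extending that of $V$.

For $u\in\Bij(R,C)$, the sequence $u(x),u^2(x),\dots$ runs through distinct elements of $V$ until it reaches $0$.
Indeed, $u$ is injective and $x$ is not in its image.
Define
\[
\Gamma_{V,x}(u)=\begin{cases}
1&\text{if the sequence misses exactly one element of $V$,}\\
-1&\text{if it misses none,}\\
0&\text{otherwise.}
\end{cases}
\]
For the increasing bijection $\id$, the missed elements are those greater than $x$.
Hence $\Gamma_{V,x}(\id)$ is $-1$ if $x$ is the largest element of $R$, is $1$ if $x$ is the second largest, and is $0$ otherwise.

\begin{prop}\label{Prop: path}
We have $\Gamma_{V,x}(c_w)\geq0$ for all $w\neq\id$.
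\end{prop}

\begin{proof}
By (H2), the claim is equivalent to the positivity of $\Gamma_{V,x}-\Gamma_{V,x}(\id)\sgn$.
We use induction on $|V|$.
If $|V|=1$ then $\Gamma_{V,x}=\pm\sgn$, and the claim holds.

Suppose $|V|\geq2$.
If $u(x)=0$, then $\Gamma_{V,x}(u)=0$.
If $u(x)=z\in V$, then $u|_V$ is a bijection from $V$ to $C\setminus\{z\}$, and
\[
\Gamma_{V,x}(u)=\Gamma_{V\setminus\{z\},\,z}(u|_V).
\]
For $z\in V$, define $E_z(u)=\sgn(u|_V)$ if $u(x)=z$, and $E_z(u)=0$ otherwise.
Let $z_1>z_2$ be the two largest elements of $V$.
The value $\Gamma_{V\setminus\{z\},z}(\id)$ is $-1$ for $z=z_1$, is $1$ for $z=z_2$, and is $0$ for all other $z$.
Apply the induction hypothesis and Corollary \ref{Cor: gluing} to each $z$, and sum.
This shows that
\[
\Gamma_{V,x}-(E_{z_2}-E_{z_1})
\]
is positive.
It remains to prove that $E_{z_2}(c_w)\geq E_{z_1}(c_w)$ for $w\neq\id$.

Put $E=E_{z_1}$, which is positive by Corollary \ref{Cor: gluing}.
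Let $s$ be the simple transposition of $C$ which exchanges $z_1$ and $z_2$.
It maps $C\setminus\{z_2\}$ increasingly onto $C\setminus\{z_1\}$, so $E_{z_2}=E^s$.
Every other simple transposition $t$ of $C$ fixes $z_1$, and hence satisfies $E^t=-E$.
By (H2) it follows that $E(c_w)=0$ whenever $tw<w$ for such a $t$.
In particular, $E(c_w)=0$ whenever $w\neq\id$ and $sw>w$.

The function $f=E-E(\id)\sgn$ therefore satisfies the hypotheses of Corollary \ref{Cor: monotone}.
So
\[
f^s-f=E_{z_2}-E_{z_1}+2E(\id)\sgn
\]
is positive.
Evaluating at $c_w$ with $w\neq\id$ gives the required inequality.
\end{proof}

\begin{cor}\label{Cor: fixed point}
For every $m\geq1$, the function $\gamma_{m,1}$ is positive.
\end{cor}

\begin{proof}
Take $V=\{2,\dots,m+1\}$, let $x$ be the least element of $R$, and identify both $x$ and $0$ with the letter $1$.
Then $\Gamma_{V,x}=\gamma_{m,1}$.
Since $x$ is not the largest element of $R$, we also have $\Gamma_{V,x}(\id)\geq0$.
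\end{proof}

\subsection{Unfolding}

Fix $a,b\geq1$, put $n=a+b$, and write
\[
a=(m-1)b+r,\qquad m\geq1,\quad 1\leq r\leq b .
\]
An \emph{unfolding} is an ordered set partition $\mathbf A=(A_0,\dots,A_{b-1})$ of $\{1,\dots,n\}$ such that $1\in A_0$, and
\[
|A_t|=m+1\ \text{ for }t<r,\qquad\qquad|A_t|=m\ \text{ for }t\geq r .
\]
Put $A_b=A_0\setminus\{1\}$.
For $1\leq t\leq b$, let $A'_t=A_t\cup\{1\}$ if $t=r$, and $A'_t=A_t$ otherwise.
Then $(A'_1,\dots,A'_b)$ is again a set partition of $\{1,\dots,n\}$, and $|A'_{t+1}|=|A_t|$ for $0\leq t<b$.

\medskip
We say that $u\in S_n$ is \emph{compatible} with $\mathbf A$ if $u(A_t)=A'_{t+1}$ for $0\leq t<b$.
Equivalently, $u^{-1}(1)$ lies in $A_{r-1}$, and $u$ sends every other element of $A_t$ into $A_{t+1\bmod b}$.
In this case, write $u_t$ for the restriction of $u$ to $A_t$.
We have bijections
\[
u_{r-1}\cdots u_0:A_0\longrightarrow A_r\cup\{1\},\qquad\qquad u_{b-1}\cdots u_r:A_r\longrightarrow A_0\setminus\{1\},
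\]
where the second is the identity if $r=b$.
Extend the second by $1\mapsto1$, and compose it with the first.
The result is a permutation $u_{\mathbf A}$ of $A_0$.
Because $1$ is the least element of both $A_r\cup\{1\}$ and $A_0$, our identifications give
\begin{equation}\label{Eq: return}
u_{\mathbf A}=\iota(u_{b-1}\cdots u_r)\,u_{r-1}\cdots u_0\ \in S_{m+1}.
\end{equation}

For example, let $(a,b)=(3,2)$ and $u=(1\,2\,3)(4\,5)$.
The compatible unfoldings are $(\{1,3,4\},\{2,5\})$ and $(\{1,3,5\},\{2,4\})$.
In both cases $u_{\mathbf A}$ exchanges $1$ and $3$, and fixes the remaining element of $A_0$.

\begin{lem}\label{Lem: unfolding}
For every $u\in S_n$ we have
\[
\gamma_{a,b}(u)=\sum_{\mathbf A}\gamma_{m,1}(u_{\mathbf A}),
\]
where the sum is over the unfoldings with which $u$ is compatible.
\end{lem}

\begin{proof}
Suppose that $u$ is compatible with $\mathbf A$.
Then every cycle of $u$ meets $A_0$, and $u_{\mathbf A}$ is the first return map of $u$ to $A_0$.
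The return time is $r$ for the element which returns to $1$, and $b$ for all the others.
So the cycles of $u_{\mathbf A}$ correspond bijectively to those of $u$.
A cycle of $u_{\mathbf A}$ of length $l$ corresponds to a cycle of length $(l-1)b+r$ if it contains $1$, and of length $lb$ otherwise.

It follows that $\gamma_{m,1}(u_{\mathbf A})=-1$ exactly when $u$ is an $n$-cycle.
Likewise $\gamma_{m,1}(u_{\mathbf A})=1$ exactly when $u$ has two cycles and the one containing $1$ has length $a$.
For any other $u$, both sides of the identity vanish.

It remains to count the compatible unfoldings in these two cases.
The cycle through $1$ has length $L\in\{a,n\}$, so $L\equiv r\pmod b$.
Compatibility forces $u^i(1)\in A_{i\bmod b}$ for $0\leq i<L$, and this places $u^{-1}(1)$ in $A_{r-1}$, as required.
If $L=n$, this determines exactly one unfolding.
If $L=a$, choose an element $y$ of the remaining $b$-cycle.
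We may place $y$ in any $A_t$, after which $u^i(y)\in A_{t+i\bmod b}$ is forced.
Each choice gives sets of the prescribed sizes, so there are exactly $b$ compatible unfoldings.
\end{proof}

\begin{prop}\label{Prop: gamma}
For all $a,b\geq1$, the function $\gamma_{a,b}$ is positive.
\end{prop}

\begin{proof}
Fix an unfolding $\mathbf A$.
By \eqref{Eq: return}, Corollary \ref{Cor: fixed point} and Lemma \ref{Lem: composition}, the function $(u_0,\dots,u_{b-1})\mapsto\gamma_{m,1}(u_{\mathbf A})$ is positive on $\prod_t\Bij(A_t,A'_{t+1})$.
By Corollary \ref{Cor: gluing}, its extension by zero to $S_n$ is positive.
By Lemma \ref{Lem: unfolding}, $\gamma_{a,b}$ is the sum of these extensions over all $\mathbf A$.
\end{proof}

\subsection{Two-row shapes}

We can now deduce the first two claims of Theorem \ref{Thm: main}.

\begin{proof}[Proof of the first two claims of Theorem \ref{Thm: main}]
The function $\phi^{(n)}=\psi^{(n)}$ is positive by (H1).
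Let $a\geq b\geq1$ and $n=a+b$.
We have $z_{(n)}=n$, while $z_{(a,b)}$ is $ab$ if $a>b$ and $2a^2$ if $a=b$.
Comparing values on each permutation gives
\[
\psi^{(a,b)}-\psi^{(n)}=a\,\gamma_{a,b}+b\,\gamma_{b,a},
\]
which is positive by Proposition \ref{Prop: gamma}.
The characteristic of this class function is $p_ap_b-p_{a+b}$.
This equals $m_{(a,b)}$ if $a>b$, and $2m_{(a,a)}$ if $a=b$.
Hence $\phi^{(a,b)}$ is positive.

For the second claim, the average of $P_{u,w}(1)$ over $C_\rho$ is $\psi^\rho(c_w)/n!$.
It suffices to treat the case where $\rho'$ is obtained by adding two parts $a$ and $b$ of $\rho$.
If $\sigma$ consists of the remaining parts, then
\[
\ch\bigl(\psi^\rho-\psi^{\rho'}\bigr)=p_\sigma\,(p_ap_b-p_{a+b}).
\]
Both factors are characteristics of positive class functions.
By \eqref{Eq: induction} and Corollary \ref{Cor: gluing}, so is their product.
\end{proof}

\section{Dilated partitions}

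The final claim of Theorem \ref{Thm: main} uses a simpler unfolding, in which no letter is distinguished.

\medskip
Let $f$ be a class function on $S_m$, with $m\geq 1$, and let $k\geq1$.
For $u\in S_{km}$, define
\[
f^{[k]}(u)=\sum_{(A_t)}f\bigl(u^k|_{A_0}\bigr).
\]
The sum is over the ordered set partitions $(A_t)_{t\in\Z/k\Z}$ of $\{1,\dots,km\}$ such that $u(A_t)=A_{t+1}$ for all $t$.

\begin{proof}[Proof of the last claim of Theorem \ref{Thm: main}]
If $f$ is positive, then so is $f^{[k]}$, by Lemma \ref{Lem: composition} (with $r=b=k$) and Corollary \ref{Cor: gluing}.

The sum defining $f^{[k]}(u)$ is empty unless $u$ has cycle type $k\rho$ for some partition $\rho$ of $m$.
In that case it has $k^l$ terms, where $l$ is the number of parts of $\rho$, and each $u^k|_{A_0}$ has cycle type $\rho$.
Since $z_{k\rho}=k^lz_\rho$, we obtain $(\psi^\rho)^{[k]}=\psi^{k\rho}$.
On characteristics, $f\mapsto f^{[k]}$ is therefore the substitution $x_i\mapsto x_i^k$.
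In particular $(\phi^\lambda)^{[k]}=\phi^{k\lambda}$, which proves the claim.
\end{proof}

Together with the positivity of $\phi^\lambda$ for hooks \cite{McNa}, this gives the conjecture at $q=1$ for all partitions of the form $(ka,k,\dots,k)$.

\begin{rem}
The unfolding of section 5 is adapted to the length $b$ of the cycle which does not contain $1$.
A partition with three distinct parts leaves two such cycles, and no single unfolding turns both into fixed points.
Moreover, Lemma \ref{Lem: unfolding} is an identity of functions on the group, and we know of no analogue in the Hecke algebra.
These are the two points at which the argument stops short of the full conjecture.
\end{rem}

\end{document}
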